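\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{result}{Result}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\optlp}{\mathsf{OPT}_{\mathsf{LP}}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\home}{\operatorname{home}}
\newcommand{\core}{\mathsf{Core}}
\newcommand{\tO}{\widetilde O}
\title{Worst-Case Welfare of Item Pricing\\ When Buyers Choose Their Routes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study static prices on the $m$ edges of an undirected graph when each buyer wants \emph{any} path between her two terminals. The seller knows the buyers, but an adversary chooses the arrival order and breaks all ties. For buyers who want one fixed path, Tan, Teng and Zhao showed that item pricing loses a polynomial factor of the optimal welfare, even with any constant number of copies of each edge. They asked whether it performs well when buyers choose their routes.

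We prove that it does in every bounded-degree graph, given five copies of each edge. If the maximum degree is $\Delta$, there are static prices on the copies with competitive ratio $(\Delta\log m)^{O(1)}$, for arbitrary values and against the fractional optimum. Previous guarantees for a constant number of copies were polynomial in $m$. For graphs of arbitrary degree and edge connectivity $\Omega(\log^4m)$, we prove a ratio of $O(\log^4m)$ with a single copy of each edge.
\end{abstract}

\section{Introduction}

Item pricing is one of the simplest ways to run a combinatorial auction. The seller posts prices once, and each arriving buyer takes her favorite bundle among the remaining items. The \emph{worst-case welfare} of the prices is the least total value of the served buyers over all arrival orders and all ways of breaking ties. The \emph{competitive ratio} compares the optimal welfare with the worst-case welfare of the best prices.

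In the \emph{tollbooth problem}~\cite{GHK}, the items are the $m$ edges of a graph and every buyer wants a specified path. Tan, Teng and Zhao~\cite{TTZ} proved that the competitive ratio is constant on trees but polynomial in $m$ already on grids. They also let the seller offer $c$ separately priced copies of each edge. For constant $c$ they showed that the ratio is $O(m^{1/c})$ and that it can be $\Omega(m^{1/(2c+6)})$.

A user of a network, however, usually cares about her endpoints and not about her route. Tan, Teng and Zhao left open whether item pricing performs well for such buyers. Their lower bounds no longer apply, since the seller can now steer buyers away from harmful paths. But the seller also loses control. Wherever two intended routes meet, a buyer can switch between them, so one cheap purchase can destroy many routes. We show that in undirected graphs of bounded degree, a constant supply suffices for a polylogarithmic ratio.

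\subsection{Our Results and Techniques}

\paragraph{Competitive Ratio for Well-Connected Graphs.}
We begin with a case that needs no additional copies.

\begin{result}
If an undirected graph has edge connectivity at least $C\log^4m$, for a large absolute constant $C$, then the competitive ratio with one copy of each edge is $O(\log^4m)$.
\end{result}

Exponentially growing prices work well when every edge has about $\log m$ copies~\cite{AAP}. We instead give each edge one of $O(\log m)$ price levels at random, so that every \emph{cut} has its share of every level. The key step (Lemma~\ref{lem:layer}) bounds the distances between terminals after the sale by the revenue collected. It passes from each level to the next with a loss of only $1+O(1/\log m)$.

\paragraph{Competitive Ratio for General Graphs.}
Our main result assumes nothing about connectivity.

\begin{result}\label{res:main}
In every undirected graph of maximum degree $\Delta$, the competitive ratio with five copies of each edge is $(\Delta\log m)^{O(1)}$. The bound does not depend on the number of buyers or on their values.
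\end{result}

The benchmark is the optimal fractional routing. Giving the benchmark five copies as well changes it by at most a factor of five, so the seller needs no advantage over it. Against this benchmark, one copy cannot suffice even when $\Delta=3$~\cite{GVY}, and no constant number of copies suffices in directed graphs~\cite{CGKT}. Our results concern the existence of prices, and we have not optimized the exponent.

To prove the result, we simulate a well-connected virtual graph inside the given one. Each price level gets its own embedding, and each edge is used at most three times in total. The embedded paths must be short, since a buyer pays for all of a path but can destroy it by buying one edge. The obstacle is a large region with a small boundary. We replace each such region by a subgraph with polylogarithmically many branch vertices that can still carry all the levels (Lemma~\ref{lem:grid}), and charge the level prices only next to these vertices.

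\subsection{Other Related Work}

\paragraph{Pricing paths.}
The argument for the $O(m^{1/c})$ bound of~\cite{TTZ} also applies to buyers who choose their routes. Fotakis, Platanos and Tolias~\cite{FPT} obtain $O(m^{1/(c+1)})$ for such buyers using static \emph{bundle} prices. Their setting is more general than ours, as it allows directed graphs and Bayesian values. These are the best earlier bounds we know for constant supply, including for general bounded-degree graphs. Chawla, Miller and Teng~\cite{CMT} study bundle prices on paths and trees.

\paragraph{Disjoint paths.}
Rao and Zhou~\cite{RZ} route disjoint paths in well-connected graphs by splitting the graph at random into cut sparsifiers, and we use the same splitting. Following Andrews~\cite{And}, Chuzhoy~\cite{Chu} obtained a polylogarithmic approximation with constant congestion, and Chuzhoy and Li~\cite{CL} reduced the congestion to two. In these works a central algorithm selects the buyers and their paths. Result~\ref{res:main} shows that in bounded-degree graphs, posted prices achieve a guarantee of the same form. Our contraction of clusters with small boundary comes from~\cite{Chu}.

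\paragraph{Grid minors.}
Lemma~\ref{lem:grid} rests on the polynomial grid-minor theorem~\cite{CC16,CT}. It is related to rooted grid minors~\cite{MSW} and treewidth sparsifiers~\cite{CC15}. It differs in that it attaches \emph{all} boundary edges to the grid, in a balanced way.

\subsection{Organization}
Section~\ref{sec:model} gives the model and the results that we quote. Section~\ref{sec:warm} treats well-connected graphs, and Section~\ref{sec:general} proves the main result. Section~\ref{sec:future} lists open questions. Deferred proofs are in the appendices.

\section{Our Model}\label{sec:model}

Let $G$ be an undirected multigraph with $m\ge4$ edges, no isolated vertices, and maximum degree $\Delta$. We write $\partial S$ for the set of edges leaving a vertex set $S$. Logarithms are to base $2$. Buyer $i$ has distinct terminals $s_i,t_i$ in the same component, and a value $v_i>0$ for any path between them.

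A \emph{$c$-copy pricing} gives each edge $e$ prices $p^1(e)\le\dots\le p^c(e)$ in $[0,\infty]$, and the copies are sold in this order. The current price of an edge is that of its first unsold copy, or $\infty$ if there is none. To \emph{close} an edge is to price all its copies at $\infty$. On arrival, buyer $i$ finds a cheapest simple $s_i$--$t_i$ path. She buys it if it costs less than $v_i$ and leaves if it costs more. An adversary chooses the arrival order, the path among equally cheap ones, and the decision at zero utility.

Our benchmark is
\[
\optlp=\max\Big\{\sum_iv_ix_i\ :\ 0\le x_i\le1,\ \text{$s_i$--$t_i$ flows of values $x_i$ fit together in unit edge capacities}\Big\}.
\]
It is at least the optimal welfare of edge-disjoint paths. Let $\gap_c(G)$ be the supremum, over buyer profiles, of $\optlp$ divided by the best worst-case welfare of a $c$-copy pricing. Since prices never fall, we have the following.

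\begin{observation}\label{obs}
Consider a run with welfare $W$, and let $\dist$ be the shortest-path distance under the final prices. The revenue is at most $W$, and every buyer with $\dist(s_i,t_i)<v_i$ has been served.
\end{observation}

The next two lemmas are proved in Appendix~\ref{app:model}. The first is standard. The second is a simple version of the results on path graphs in~\cite{TTZ}.

\begin{lemma}\label{lem:norm}
The values can be scaled so that $\optlp\ge1$ and the following hold.
(a) Some feasible $x$, supported on buyers of value at least $1$, has $\sum_ix_i=\Omega(\optlp/\log m)$.
(b) Some $\Omega(\optlp/\log m)$ buyers of value at least $1$ can be given paths that use each edge at most $\kappa=\Theta(\log m)$ times.
\end{lemma}

\begin{lemma}\label{lem:highway}
Let $F\subseteq G$ be a union of vertex-disjoint paths. Call a buyer \emph{local} if her terminals are joined by a subpath $I_i$ of $F$. Let $\opt(F)$ be the largest total value of local buyers with edge-disjoint subpaths.
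(a) There is $y:E(F)\to\mathbb R_{\ge0}$ with $y(F)\le\opt(F)+1$ and $y(I_i)>v_i$ for every local buyer.
(b) Some $1$-copy pricing that closes all edges outside $F$ has worst-case welfare at least $\opt(F)/4$.
\end{lemma}

We use five known results. The \emph{volume} $\vol(S)$ is the sum of the degrees in $S$. A vertex set $X$ is a \emph{$\phi$-expander} if every partition $(A,A')$ of $X$ is crossed by at least $\phi\min\{\vol(A),\vol(A')\}$ edges, with degrees measured in the whole graph.

\begin{fact}[\cite{Kar}]\label{f:cuts}
A multigraph with at most $2m$ vertices and minimum cut $\lambda>0$ has $m^{O(a)}$ cuts of size at most $a\lambda$, for $a\ge1$. So suppose that each cut of size $s$ has a bad event of probability at most $3e^{-\gamma s}$, where $\gamma\lambda\ge C\log m$ and $C$ is large. Then some bad event occurs with probability only $m^{-\Omega(C)}$.
\end{fact}

\begin{fact}[\cite{Bou,LLR}]\label{f:l1}
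For every pseudometric $d$ on at most $2m$ points, some nonnegative combination $\rho$ of cut pseudometrics satisfies $\rho\le d\le O(\log m)\,\rho$.
\end{fact}

\begin{fact}[\cite{LR}, with randomized rounding]\label{f:route}
Let $X$ be a $\phi$-expander of volume at most $2m$, with $\phi\le1$, and let $a\ge1$. Consider a list of pairs in $X$ in which each vertex $v$ occurs at most $a\deg(v)$ times. The pairs can be joined inside $X$ by paths of length $(\phi^{-1}\log m)^{O(1)}$ that use each edge at most $a(\phi^{-1}\log m)^{O(1)}$ times.
\end{fact}

\begin{fact}[\cite{CT}]\label{f:grid}
There are constants $c_1,c_2$ such that, for $g\ge2$, every graph of treewidth at least $c_1g^9\log^{c_2}g$ has a $g\times g$ grid minor.
\end{fact}

\begin{fact}[\cite{CKL}]\label{f:confluent}
Consider a digraph with $r$ sinks and nonnegative vertex demands. Suppose the demands can be sent fractionally to the sinks with load at most $\Lambda$ on every vertex, sinks included. Then there are vertex-disjoint trees rooted at the sinks that cover all vertices of positive demand, each with total demand at most $(1+\ln r)\Lambda$.
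\end{fact}

\section{Warm up: Well-Connected Graphs}\label{sec:warm}

\begin{theorem}\label{thm:connected}
There is a constant $C$ such that $\gap_1(G)=O(\log^4m)$ whenever $G$ has edge connectivity at least $C\log^4m$.
\end{theorem}

The proof uses a lemma that is also needed for general graphs. For an integer $B\ge4$, put
\[
\tau_j=2^{\,j-1-B}\qquad(1\le j\le B+1).
\]

\begin{definition}
A \emph{$(q,B)$-layering} of a multigraph $H$ is a sequence $E_1,\dots,E_B\subseteq E(H)$ with $|E_j\cap\partial A|\in(1\pm1/B)\,q\,|\partial A|$ for all $j$ and all $A\subseteq V(H)$.
\end{definition}

\begin{lemma}\label{lem:layer}
Let $H$ have at most $2m$ vertices and a $(q,B)$-layering. Let $d\le1$ be a pseudometric on $V(H)$, and let $z_j=\sum_{e\in E_j}\min\{\tau_j,(d(e)-\tau_j/B)^+\}$. Then
\[
\sum_{e\in E(H)}d(e)\le O(\log m)\Big(2^{-B}|E(H)|+\frac1q\sum_{j=1}^Bz_j\Big).
\]
\end{lemma}

\begin{proof}
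Put $\epsilon=1/B$. Take $\rho=\sum_A\lambda_A\delta_A$ from Fact~\ref{f:l1}, where $\delta_A$ is the cut pseudometric of $A$. Define
\[
\psi_\tau(x)=\tau(1-e^{-x/\tau}),\qquad\Phi(\tau)=\sum_{e\in E(H)}\psi_\tau(\rho(e)).
\]
Select each cut $A$ independently with probability $1-e^{-\lambda_A/\tau}$. The common refinement of the selected cuts is a partition that separates the ends of $e$ with probability $\psi_\tau(\rho(e))/\tau$. The number of edges crossing a partition is half the sum of the cut sizes of its parts. Taking expectations gives, for every $j$ and $\tau$,
\begin{equation}\label{eq:sparsify}
\sum_{e\in E_j}\psi_\tau(\rho(e))\in(1\pm\epsilon)\,q\,\Phi(\tau).
\end{equation}

The function $\psi_\tau$ is increasing and subadditive, and $x/(1+x/\tau)\le\psi_\tau(x)\le\min\{x,\tau\}$. Writing $x=\min\{x,\epsilon\tau\}+(x-\epsilon\tau)^+$, we get
\[
\psi_{2\tau}(x)\le(1+\epsilon)\psi_\tau(x)+2\min\{\tau,(x-\epsilon\tau)^+\}.
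\]
Sum this over $E_j$ with $\tau=\tau_j$ and $x=\rho(e)\le d(e)$. By \eqref{eq:sparsify},
\[
(1-\epsilon)\Phi(\tau_{j+1})\le(1+\epsilon)^2\Phi(\tau_j)+2z_j/q .
\]
Since $((1+\epsilon)^2/(1-\epsilon))^B=O(1)$, it follows that $\Phi(1)=O(\Phi(\tau_1)+\sum_jz_j/q)$. Finally, $\Phi(\tau_1)\le2^{-B}|E(H)|$, and $\rho(e)\le2\psi_1(\rho(e))$ because $\rho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Take $x$ from Lemma~\ref{lem:norm}(a), and let $\mu=\sum_ix_i$, so $\mu=\Omega(1/\log m)$. Let $B=\lceil3\log m\rceil$, and give each edge an independent uniform level in $[B]$. By Chernoff bounds and Fact~\ref{f:cuts}, the levels form a $(1/B,B)$-layering with positive probability. Fix such an outcome, and price each edge of level $j$ at $\tau_j/B$.

Consider a run with welfare $W$, and let $d=\min\{1,\dist\}$. An unsold edge contributes nothing to $z_j$, and a sold edge contributes at most $B$ times its price. Hence $\sum_jz_j\le BW$. At most $W$ buyers in the support of $x$ were served, and the others have $d(s_i,t_i)=1$. Since $x$ is routable,
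\[
\mu-W\le\sum_ix_i\,d(s_i,t_i)\le\sum_ed(e)\le O(\log m)\,(m^{-2}+B^2W).
\]
For large $C$, $m$ is large, so the term $O(m^{-2}\log m)$ is at most $\mu/2$. Thus $W=\Omega(\mu/\log^3m)$.
\end{proof}

\section{Competitive Ratio for General Graphs}\label{sec:general}

\begin{theorem}\label{thm:main}
Every undirected graph $G$ satisfies $\gap_5(G)\le(\Delta\log m)^{O(1)}$.
\end{theorem}

Fix a sufficiently large integer constant $c_0$, and set
\[
L=(\Delta\lceil\log m\rceil)^{c_0},\qquad K=L^{40},\qquad U=K/\sqrt L,\qquad\alpha=\frac1{8\log K},\qquad\theta=4\kappa K.
\]
These parameters, like $m$ and $\Delta$, stay fixed when we pass to subgraphs. The notation $\tO$ hides constants and powers of $\log m$ that \emph{do not depend on $c_0$}. So we may assume that every $\tO(1)$ quantity below is at most $L^{1/4}$.

\subsection{Backbones}

We first describe the structure that we need, and deduce the theorem from two lemmas about it.

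\begin{definition}\label{def:backbone}
A \emph{backbone} for a set $J$ of buyers consists of the following.
\begin{enumerate}
\item A multigraph $H$, possibly with loops, that has at most $2m$ vertices and maximum degree at most $K^2$. It has a $(q,B)$-layering $E_1,\dots,E_B$ with $q\ge1/K$, $4\le B\le K$ and $2^B\ge|E(H)|$.
\item For each $i\in J$, a walk in $H$ with at least one edge, from a vertex $u_i$ to a vertex $u_i'$. Together these walks use each edge at most once.
\item A subgraph $G^*\subseteq G$ whose edges are partitioned into paths, called \emph{segments}. Inner vertices of segments have degree two in $G^*$.
\item A family of \emph{pieces}, each with a level in $[B]$. A piece is a single vertex or a union of at most $K^3$ segments, and each segment lies in at most three pieces. The pieces are:
\begin{itemize}
\item for $w\in V(H)$ and $j\in[B]$, a connected piece $\core(w,j)$ of level $j$;
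\item for $w\in V(H)$ and $j'<j$, a \emph{connector}: a connected piece of level $j$ that meets $\core(w,j')$ and $\core(w,j)$;
\item for $j\in[B]$ and $ww'\in E_j$, a \emph{link}: a connected piece of level $j$ that meets $\core(w,j)$ and $\core(w',j)$;
\item for $i\in J$, an \emph{access piece} of level $B$ that contains paths from $s_i$ to $\core(u_i,B)$ and from $t_i$ to $\core(u_i',B)$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:price}
Suppose that $G$ has a backbone for a nonempty set $J$ of buyers of value at least $1$. Then some $5$-copy pricing has worst-case welfare at least $|J|/K^{O(1)}$, whatever other buyers the profile contains.
\end{lemma}

\begin{lemma}\label{lem:build}
Let $G$ be connected, and let $k\ge K^3$ buyers have paths that use each edge at most $\kappa$ times. Call a vertex set \emph{light} if it contains at most $\theta$ of their terminals, counted with multiplicity. If every cut with at most $K$ edges has a light side, then $G$ has a backbone for at least $k/(2K^3)$ of these buyers.
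\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $k_0$ paths given by Lemma~\ref{lem:norm}(b). Start with the single set $V(G)$. Split a set in two whenever this cuts at most $K$ edges and leaves more than $\theta$ terminals on each side. There are at most $2k_0/\theta$ splits, so at most $2k_0K\kappa/\theta=k_0/2$ paths are cut.

Consider the connected components of the subgraphs induced by the final sets. In each component, every cut with at most $K$ edges has a light side, since otherwise another split would be possible. Close all edges between different components, so that they become independent markets.

Suppose a component contains $k\ge1$ uncut paths. If $k<K^3$, apply Lemma~\ref{lem:highway}(b) to one of these paths to get welfare at least $1/4$. Otherwise apply Lemmas~\ref{lem:build} and~\ref{lem:price} to the component. In both cases the worst-case welfare is at least $k/K^{O(1)}$. The total is at least $k_0/K^{O(1)}\ge\optlp/(\Delta\log m)^{O(1)}$.
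\end{proof}

\subsection{Pricing a Backbone}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
The \emph{end edges} of a segment are its first and last edges, and the others are \emph{interior}. The interior edges form a union $F$ of vertex-disjoint paths. Take $y$ from Lemma~\ref{lem:highway}(a), applied to the whole buyer profile. Put $y=0$ on other edges, and let $Y=y(F)$.

\paragraph{The prices.}
Close all edges outside $G^*$, and price all five copies of an interior edge $e$ at $y(e)$. Let
\[
p_j=\frac{\tau_j}{14BK^3}.
\]
On each end edge, assign one copy to each piece containing that edge, in nondecreasing order of level. A copy assigned to a piece of level $j$ costs $p_j$, and unassigned copies cost $\infty$.

Fix a run with welfare $W$. A piece is \emph{broken} if some copy assigned to it is sold. If $f_j$ pieces of level $j$ are broken, then Observation~\ref{obs} gives
\begin{equation}\label{eq:revenue}
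\sum_jp_jf_j\le W.
\end{equation}

\paragraph{Unbroken pieces stay cheap.}
Consider a segment of an unbroken piece $P$ of level $j$. Each of its end edges has sold at most two copies and has final price at most $p_j$. By the choice of $y$, no sold path consists only of interior edges. So every sold path that uses an interior edge of this segment also uses one of its end edges. Each interior edge has therefore sold at most four copies and is still available. Hence any two vertices connected in $P$ are at distance at most
\begin{equation}\label{eq:piece}
2K^3p_j+y(P)=\frac{\tau_j}{7B}+y(P).
\end{equation}

\paragraph{Distances in $H$.}
For $w\in V(H)$, let $\pos(w)$ be a vertex of the lowest-level unbroken core of $w$, or any vertex if all its cores are broken. Define $d(w,w')=\min\{1,\dist(\pos(w),\pos(w'))\}$. Let $y_w$ be the sum of $y(P)$ over the cores and connectors of $w$. The sum of $y(P)$ over all pieces is at most $3Y$.

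Call $(w,j)$ \emph{intact} if $\core(w,j)$ and all level-$j$ connectors of $w$ are unbroken. In this case every vertex of $\core(w,j)$ reaches $\pos(w)$ through at most three unbroken pieces of level at most $j$: this core, a connector, and the lowest unbroken core.

Call $e=ww'\in E_j$ \emph{good} if its level-$j$ link $P_e$ is unbroken and both $(w,j)$ and $(w',j)$ are intact. Applying \eqref{eq:piece} to at most seven pieces gives
\[
d(e)\le\tau_j/B+y(P_e)+y_w+y_{w'}
\]
for every good edge. The $y$-terms sum to at most $6K^2Y$ over $E_j$, and at most $K^2f_j$ edges of $E_j$ are not good. Thus $z_j\le K^2\tau_jf_j+6K^2Y$. By \eqref{eq:revenue} and Lemma~\ref{lem:layer},
\begin{equation}\label{eq:total}
\sum_{e\in E(H)}d(e)\le K^{O(1)}(1+W+Y).
\end{equation}

\paragraph{Counting the buyers.}
Every $i\in J$ falls under at least one of four cases.
\begin{enumerate}
\item Her access piece $P_i$ is broken, or one of $(u_i,B)$ and $(u_i',B)$ is not intact. There are at most $K^2f_B\le K^2W/p_B\le K^{O(1)}W$ such buyers.
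\item We have $2y(P_i)+y_{u_i}+y_{u_i'}\ge1/4$. These quantities sum to at most $9K^2Y$, so there are at most $36K^2Y$ such buyers.
\item We have $d(u_i,u_i')\ge1/2$. The buyers' walks in $H$ are edge-disjoint, so there are at most $2\sum_ed(e)$ such buyers.
\item None of the above holds. Then $s_i$ reaches $\pos(u_i)$ through at most four unbroken pieces, and likewise $t_i$ reaches $\pos(u_i')$. So $\dist(s_i,t_i)<8\tau_B/(7B)+1/4+1/2<1$, and she was served. There are at most $W$ such buyers.
\end{enumerate}
With \eqref{eq:total} and $Y\le\opt(F)+1$, we conclude that in every run
\[
|J|\le K^{O(1)}\big(1+W+\opt(F)\big).
\]
Lemma~\ref{lem:highway}(b) gives a second pricing with worst-case welfare at least $\opt(F)/4$. Applied to a path of one buyer in $J$, it gives a third with worst-case welfare at least $1/4$. The best of the three pricings proves the lemma.
\end{proof}

\subsection{Constructing a Backbone}\label{sec:build}

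In this subsection $G$ is connected. Each edge of $\partial Z$ gives a vertex set $Z$ one \emph{port}, located at the end of that edge in $Z$. We call $Z$ \emph{well-linked} if $G[Z]$ is connected and every partition of $Z$ into parts holding $b_1$ and $b_2$ of its ports is crossed by at least $\alpha\min\{b_1,b_2\}$ edges.

A \emph{$g\times g$ grid model} is an array of disjoint connected vertex sets, called \emph{cells}, in which neighboring cells are joined by an edge. Its \emph{rows} and \emph{columns} are the corresponding unions of cells. We need three lemmas, proved in Appendix~\ref{app:general}. The first is the standard well-linked decomposition (see, e.g.,~\cite{Chu}).

\begin{lemma}\label{lem:wl}
If $1\le|\partial S|\le K$, then $S$ can be partitioned into well-linked sets, each with at most $|\partial S|$ ports, so that at most $|\partial S|$ edges join different sets.
\end{lemma}

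\begin{lemma}\label{lem:grid}
Let $Z$ be well-linked with $b$ ports, where $1\le b\le K$. For some $1\le g\le L$, the set $Z$ can be partitioned into the cells of a $g\times g$ grid model in which each row holds at most $U$ ports of $Z$. In particular, $b/g\le U$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Suppose that each object in a finite set conflicts with at most $D\ge1$ others, and let $q=1/(100BD)$. There is a random conflict-free subset that keeps $(1\pm1/B)qs$ of any $s$ fixed objects, except with probability $3\exp(-\Omega(qs/B^2))$.
\end{lemma}

We will build a graph $H$ with minimum cut $\Omega(K)$, and embed its edges so that each conflicts with only $\tO(U)$ others. Since $K/U=\sqrt L$ is large, a conflict-free sample still represents every cut.

\begin{proof}[Proof of Lemma~\ref{lem:build}]
The construction has six steps.

\paragraph{Step 1. Contract regions with a small boundary.}
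Consider partitions of $V(G)$ into light, well-linked sets with at most $K$ ports each. The partition into singletons qualifies, since a vertex holds at most $\kappa\Delta\le\theta$ terminals. Choose such a partition with the fewest edges between different sets, and call its sets \emph{clusters}. Contract the clusters and delete loops to obtain a multigraph $\Gamma$. It is connected, has maximum degree at most $K$, and has at least $2k/\theta\ge2K$ vertices. From now on, ports are ports of clusters, so each edge of $\Gamma$ has two.

A nontrivial cut of $\Gamma$ with at most $K$ edges has a light side $S$. We may repartition this side by Lemma~\ref{lem:wl}. By minimality, $S$ spans at most $|\partial S|$ edges of $\Gamma$, so $\vol(S)\le3|\partial S|$. Therefore every $S\subseteq V(\Gamma)$ satisfies
\begin{equation}\label{eq:iso}
|\partial S|\ge\min\{K,\ \vol(S)/3,\ \vol(V(\Gamma)\setminus S)/3\}.
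\end{equation}

Greedily choose a set $J_0$ of buyers so that no cluster contains terminals of two chosen buyers. Clusters are light, so we can ensure $|J_0|\ge k/(2\theta)\ge k/K^2\ge K$.

\paragraph{Step 2. Connect every port to an expander.}
Let $\phi=1/(24\log(2m))$. Fix a maximal family of disjoint $\phi$-expanders in $\Gamma$, each of volume at least $K$. Let $R$ be the set of remaining vertices. We claim that
\begin{equation}\label{eq:rest}
|\partial S|\ge\vol(S)/4\qquad\text{for every }S\subseteq R.
\end{equation}
Split $S$ repeatedly along violating cuts until every part is a $\phi$-expander. Charging each cut to its side of smaller volume shows that at most $\phi\log(2m)\vol(S)=\vol(S)/24$ edges are cut. By maximality each part $P$ has volume less than $K\le\vol(V(\Gamma))/2$, so $|\partial P|\ge\vol(P)/3$ by \eqref{eq:iso}. Summing over the parts gives $|\partial S|\ge\vol(S)/3-\vol(S)/12$, as claimed. In particular $R\ne V(\Gamma)$.

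If $R$ is nonempty, contract its complement into one vertex $z$ and delete loops. By \eqref{eq:rest}, the result is a $\frac14$-expander with $\vol(R)\le4\deg(z)$. Apply Fact~\ref{f:route} with one pair $(Z,z)$ for each port of each $Z\in R$. This gives every such port a path in $\Gamma$, called its \emph{lead}, from its cluster to one of the expanders. Ports of clusters in the expanders have trivial leads. Leads have length $\tO(1)$ and use each edge $\tO(1)$ times, so $\tO(\deg Z)$ of them end at any cluster $Z$.

Partition each expander into \emph{groups} of volume between $K$ and $3K$, which is possible because degrees are at most $K$. For a port $a$, let $\home(a)$ be the group in which its lead ends. Each group is the home of $\tO(K)$ ports.

\paragraph{Step 3. Define $H$.}
For each buyer $i\in J_0$, form a sequence of ports. It begins with any port of the cluster of $s_i$, lists the ports on her path in order, and ends with any port of the cluster of $t_i$. The vertices of $H$ are the groups. We add one edge between $\home(a)$ and $\home(a')$ for each of the following pairs $a,a'$:
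\begin{enumerate}
\item[(i)] the two ports of each edge of $\Gamma$;
\item[(ii)] for each cluster, the edges of a constant-degree multigraph on its ports with edge expansion at least $1$;
\item[(iii)] consecutive ports in each buyer's sequence.
\end{enumerate}
In every pair, the two ports belong to the same cluster or to the same edge of $\Gamma$. The edges of type (iii) give the buyers their edge-disjoint walks, and define $u_i$ and $u_i'$. Each port is in $O(\kappa)$ pairs, so $H$ has maximum degree $\tO(K)\le K^2$ and $\tO(m)$ edges. Set $B=\max\{4,\lceil\log|E(H)|\rceil\}=O(\log m)$.

We claim that every nontrivial cut of $H$ has at least $K/3$ edges. Color each port by the side containing its home, and each cluster by the majority color of its ports. Each color class contains a whole group, so by \eqref{eq:iso} at least $K/3$ edges of $\Gamma$ join clusters of different colors. Each such edge gives a crossing edge of type (i), or has a port whose color differs from that of its cluster. The number of such ports is at most the number of crossing edges of type (ii). The claim follows.

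\paragraph{Step 4. Define the segments and the cores.}
Apply Lemma~\ref{lem:grid} to each cluster $Z$, and choose one edge between each pair of neighboring cells. Mark the ends of these edges, the vertices holding ports, and the terminals of $J_0$. In each cell keep a minimal tree containing its marked vertices, and mark also the vertices of degree at least three in this tree.

The trees and the chosen edges form the \emph{skeleton} of $Z$. It has $O(K+L^2)=O(K)$ marked vertices, which divide it into $O(K)$ segments. A row of the skeleton consists of the trees in one row of cells and the chosen edges between them, and a column is defined likewise. Every row meets every column, and each segment lies in at most one row and one column. Let $G^*$ consist of all skeletons and all edges of $\Gamma$, each of the latter being one segment.

For each expander $X$, build a weighted tree as follows. Take a spanning tree of each skeleton in $X$, treating segments as edges of weight $0$. Join these by the edges of a spanning tree of $\Gamma[X]$, with weight $1$. At each port of a cluster of $X$ that is not on one of these edges, attach a dummy leaf by an edge of weight $1$. The total weight is at least $\vol(X)/2$. Each edge of weight $1$ can be assigned its own port, located at one of its ends.

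Let $h=\lfloor K/(8B)\rfloor$. Root the tree, take a lowest vertex whose subtree has weight at least $h$, and remove branches below it until their total weight first reaches $h$. Repeating this gives edge-disjoint subtrees of weight in $[h,2h]$, with less than $h$ weight left over. Their number is at least $\vol(X)/(8h)\ge B\vol(X)/K$.

We can therefore give each group $w$ of $X$ its own $B$ subtrees. With the dummy leaves removed, these are $\core(w,1),\dots,\core(w,B)$. They need not be near the group $w$. The ports assigned to a subtree are the \emph{gates} of its core. Each core has at least $h$ gates. It meets at most $2h+1$ clusters, so it has $O(K^2)$ segments.

\paragraph{Step 5. Build candidates for the other pieces.}
We first describe the candidates as walks in $\Gamma$.
\begin{itemize}
\item For each level $j$ and each edge of $H$, with pair $a,a'$, there is one candidate link. It goes inside an expander from a gate of $\core(\home(a),j)$ to the end of the lead of $a$, and follows that lead backwards. If $a,a'$ are the two ports of an edge, it crosses that edge. It then follows the lead of $a'$, and goes inside an expander to a gate of $\core(\home(a'),j)$.
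\item For each $w$ and $j'<j$, there are $K$ candidate connectors. Each goes inside the expander of $w$ from a gate of $\core(w,j')$ to a gate of $\core(w,j)$.
\item For each $i\in J_0$, there is one candidate access piece, made of two walks. The first starts at $s_i$, follows the lead of the first port in her sequence, and goes inside an expander to a gate of $\core(u_i,B)$. The second does the same for $t_i$, her last port, and $u_i'$.
\end{itemize}
Each core is an end of $\tO(K)$ walks. We spread these evenly over its gates, so that each gate receives $\tO(1)$. A cluster $Z$ is then an endpoint of $\tO(\deg Z)$ of the required paths inside expanders. We choose these paths by Fact~\ref{f:route}. As a result, every walk has length $\tO(1)$, and every port is used $\tO(1)$ times in total.

Each visit of a walk to a cluster has two ends, which are ports or terminals. Replace the visit by the skeleton rows containing these ends, together with one column. Within each cluster, assign the columns to the visits in cyclic order. Every walk now becomes a connected union of $\tO(K)$ segments.

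A row holds at most $U$ ports and two terminals of $J_0$, so it is used $\tO(U)$ times. A cluster with $b$ ports has $\tO(b)$ visits, so each of its $g$ columns is used at most $\tO(b/g)+1=\tO(U)$ times. Say that two candidates \emph{conflict} if they use the same row or the same column. Each candidate conflicts with at most $D=\tO(U)$ others.

\paragraph{Step 6. Sample the candidates.}
Apply Lemma~\ref{lem:sample}. Since $K/U=\sqrt L$, we have $q\ge1/K$ and
\[
qK/B^2\ge\sqrt L/\tO(1)\ge C\log m,
\]
where $C$ can be made as large as we wish by the choice of $c_0$. Consider the following sets of candidates:
\begin{itemize}
\item for each level and each nontrivial cut of $H$, the links of that level across the cut;
\item for each $w$ and $j'<j$, the $K$ connectors;
\item the $|J_0|\ge K$ access pieces.
\end{itemize}
For the first kind use Step 3 and Fact~\ref{f:cuts}. For the other $\tO(m)$ sets use a union bound. With positive probability, a $(1\pm1/B)q$ fraction of every one of these sets is kept.

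Fix such an outcome. Let $E_j$ consist of the edges whose level-$j$ link is kept. These sets form a $(q,B)$-layering. Retain one kept connector for each $w$ and $j'<j$. Let $J$ consist of the buyers whose access piece is kept, so $|J|\ge q|J_0|/2\ge k/(2K^3)$.

A skeleton segment lies in at most two kept candidates, one through its row and one through its column. An edge of $\Gamma$ lies in at most one, since a candidate that uses it also uses the rows at its ports. The cores are edge-disjoint. Hence every segment lies in at most three pieces, and we have a backbone.
\end{proof}

\section{Future Work}\label{sec:future}
Our results do not settle the question of~\cite{TTZ} with one copy per edge in arbitrary graphs, where the benchmark must be the integral optimum. We also do not know whether two copies suffice in Theorem~\ref{thm:main}, as they do for centralized routing~\cite{CL}. A third question is whether the dependence on $\Delta$ can be removed. The difficulty lies in Lemma~\ref{lem:grid}, since edge-disjoint routes may be forced through a long sequence of common vertices. Finally, it would be interesting to find Bayesian versions of these guarantees.

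\appendix

\section{Missing Details from Section~\ref{sec:model}}\label{app:model}

\subsection{Proof of Lemma~\ref{lem:norm}}
\begin{proof}
An optimal solution has $\sum_ix_i\le m$, so buyers of value below $\optlp/(2m)$ contribute at most half of its value. No value exceeds $\optlp$. Hence the buyers with values in some range $[v,2v)$ contribute $\Omega(\optlp/\log m)$. Restrict $x$ to them and scale $v$ to $1$. This proves (a).

For (b), let $\mu=\sum_ix_i$. If $\mu<8$, take one buyer. Otherwise select each buyer independently with probability $x_i$, with a path drawn from her flow. By Chebyshev's inequality, at least $\mu/2$ buyers are selected with probability at least $1/2$. By Chernoff bounds, all edge loads are $O(\log m)$ with probability at least $3/4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:highway}}
\begin{proof}
Interval matrices are totally unimodular. By LP duality there is $y\ge0$ with $y(F)=\opt(F)$ and $y(I_i)\ge v_i$ for all local buyers. Adding $1/m$ to every edge proves (a).

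For (b), take an optimal packing with the most subpaths and, subject to that, the least total length. On each component of $F$, keep the odd-numbered or the even-numbered subpaths, whichever are worth more. The kept subpaths are vertex-disjoint and are worth at least $\opt(F)/2$. Close all other edges.

Let $I$ be a kept subpath, of value $v$. Let $v'$ be the optimum of the buyers whose subpaths are properly contained in $I$. Then $v'<v$, since otherwise replacing $I$ would contradict the choice of the packing. Take an optimal dual solution for these buyers. Add the same positive amount to every edge of $I$, so that the total lies strictly between $\max\{v',v/2\}$ and $v$. At these prices nobody can afford a proper subpath of $I$, and some buyer strictly prefers buying $I$ to leaving. So $I$ is sold, for more than $v/2$.
\end{proof}

\section{Missing Details from Section~\ref{sec:general}}\label{app:general}

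\subsection{Proof of Lemma~\ref{lem:wl}}
\begin{proof}
Start with $S$. While a current set $Z$ is not well-linked, split it into nonempty sets $A,A'$ that hold $b_1\le b_2$ of its ports and are joined by at most $\alpha b_1$ edges. Then $|\partial A'|\le|\partial Z|$ and $|\partial A|\le\frac34|\partial Z|$. Charge the new edges evenly to the $b_1$ old ports in $A$.

A port is charged at most $\log_{4/3}K$ times, for a total of at most $\alpha\log_{4/3}K\le1/3$. If $x$ edges are cut overall, there are $|\partial S|+2x$ ports at the end. Thus $x\le(|\partial S|+2x)/3$, which gives $x\le|\partial S|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:grid}}
\begin{proof}
If $b\le U$, take $g=1$. Assume $b>U$. In this proof, ``port'' means a port of $Z$, and $\partial$ is taken in $G$.

\paragraph{Step 1. Find a large grid.}
Partition $Z$ into well-linked \emph{blocks} $P$ with $|\partial P|\le L^2$, using as few edges between blocks as possible. Such partitions exist, since singletons qualify. By Lemma~\ref{lem:wl} and minimality,
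\begin{equation}\label{eq:blocks}
\text{a union $S$ of blocks with $|\partial S|\le L^2$ spans at most $L^2$ edges between blocks.}
\end{equation}

Contract the blocks in $G[Z]$, and let $t$ be the treewidth of the result. Some set of at most $t+1$ blocks can be removed so that every remaining component holds at most $b/2$ ports. Suppose that $(t+1)L^2<\alpha b/4$. Then the removed blocks hold fewer than $b/4$ ports, so some union of components holds between $b/4$ and $3b/4$ ports. Fewer than $\alpha b/4$ edges join it to the rest of $Z$, which contradicts well-linkedness.

Hence $t+1\ge\alpha b/(4L^2)\ge L^{37}$. By Fact~\ref{f:grid}, $G[Z]$ contains an $L^3\times L^3$ grid model whose cells are unions of blocks.

\paragraph{Step 2. Few vertices separate few ports from the grid.}
Let $T\subseteq Z$ with $|T|<L$. Some row avoids $T$, so all columns that avoid $T$ lie in one component $A$ of $G[Z]-T$. We claim that at most $\Delta|T|/\alpha$ ports lie outside $A$.

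At most $\Delta|T|$ edges join $A$ to $Z\setminus A$. If the claim fails, then well-linkedness implies that $A$ holds at most $\Delta|T|/\alpha$ ports. So $|\partial A|\le2\Delta L/\alpha$.

Let $S$ be the union of those blocks $P$ for which at least half the edges of $\partial P$ have their $P$-end in $A$. Since $P$ is well-linked, the number of these ends on the minority side is at most $|E(P\cap A,P\setminus A)|/\alpha$. Every edge of $\partial S\setminus\partial A$ has such a minority end. Therefore
\[
|\partial S|\le(1+1/\alpha)|\partial A|\le4\Delta L/\alpha^2\le L^2.
\]
But $S$ contains every block that lies inside $A$, so it contains a whole column. It thus spans at least $L^3-1$ edges between blocks, contradicting \eqref{eq:blocks}.

\paragraph{Step 3. Send flow to the columns.}
We claim that every port can send one unit of flow inside $Z$ to the columns, so that each vertex carries at most $b/L$ and each column absorbs at most $b/L$. Flow may pass through a column without being absorbed.

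Otherwise, the max-flow min-cut theorem gives a vertex set $T$ and a set $\mathcal C$ of columns with $|T|+|\mathcal C|<L$, such that more than $|T|b/L$ ports have no path in $G[Z]-T$ to a column outside $\mathcal C$. Some column outside $\mathcal C$ avoids $T$, so all these ports lie outside the component $A$ of Step 2. Since $b/L\ge\Delta/\alpha$, this is a contradiction.

\paragraph{Step 4. Clear a subgrid.}
Decompose the flow into weighted simple paths. Replace each path that meets at least $L$ columns by $L$ prefixes of equal weight, ending at its first visits to the first $L$ columns that it meets. Now every path meets at most $L$ columns, and weight at most $2b/L$ ends in any column.

Divide the columns into $L^2$ strips of $L$ consecutive columns. By averaging, some strip is met by paths of total weight at most $b/L$. Discard these paths. Each port $a$ retains a demand $\delta_a\in[0,1]$, and
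\[
\sum_a(1-\delta_a)\le b/L.
\]

Let $Q$ be the $L\times L$ subgrid formed by this strip and the first $L$ rows. Split each remaining path equally among these $L$ rows. Extend each part along its final column to its row, and then along that row until it first enters $Q$. A vertex outside $Q$ carries at most $b/L$ from the original paths, $2b/L$ from the column extensions, and $b/L$ from the row extensions. Each row of $Q$ receives at most $b/L$.

\paragraph{Step 5. Attach the ports.}
Contract each row of $Q$ into a sink, and apply Fact~\ref{f:confluent} with $\Lambda=4b/L$. Add each non-root vertex of the resulting trees to the cell of $Q$ that its tree path enters. Then add the remaining vertices of $Z$, one at a time, to adjacent cells. This is possible because $G[Z]$ is connected.

The cells now partition $Z$ and form an $L\times L$ grid model. The ports in any row have total demand at most $4(1+\ln L)b/L$. Their number exceeds their demand by at most $\sum_a(1-\delta_a)$. So each row holds at most $(5+4\ln L)K/L\le U$ ports.
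\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}
\begin{proof}
Order the objects, and select each independently with probability $q$. An object is \emph{blocked} if it conflicts with an earlier selected object. Keep the objects that are selected and not blocked. They are conflict-free.

Fix a set $S$ of $s$ objects. The upper tail follows from a Chernoff bound on the number selected.

For the lower tail, let $n_o\le D$ be the number of objects in $S$ that conflict with $o$. The number of blocked objects in $S$ is at most the sum of $n_o$ over the selected objects. This is a sum of independent variables in $[0,D]$ with mean at most $qDs=s/(100B)$. It exceeds $s/(4B)$ with probability at most $2^{-s/(4BD)}=2^{-25qs}$.

Whether an object is blocked depends only on earlier choices. So the selection indicators of the unblocked objects of $S$, read in order and followed by fresh trials if necessary, are independent Bernoulli variables of mean $q$. The first $\lceil(1-1/(4B))s\rceil$ of them contain at least $(1-1/B)qs$ successes, except with probability $\exp(-\Omega(qs/B^2))$. A union bound over the three events completes the proof.
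\end{proof}

\end{document}
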